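\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\calC}{\mathcal C}
\newcommand{\calE}{\mathcal E}
\newcommand{\calN}{\mathcal N}
\newcommand{\mQ}{\mathbb Q}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{A SHORT PROOF OF THE BIGNESS CRITERION FOR SYMMETRIC VARIETIES}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Ruzzi's combinatorial criterion for a nef divisor on a projective symmetric variety to be big. The proof compares coefficients of divisors on the given variety, which may have arbitrary normal singularities. The same comparison yields the effective cone and the big cone, and extends the criterion for $G$-stable divisors to sober spherical varieties.\\
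\textit{keywords}: Symmetric varieties, Big divisors, Nef divisors.
\end{abstract}

\maketitle

\section*{Introduction}

By the work of Brion \cite{Br89}, a $B$-stable Cartier divisor on a complete spherical variety determines a weight $h_\calC$ for each maximal colored cone $\calC$, and nefness amounts to a system of linear inequalities involving these weights. The effective cone of a wonderful variety was determined in \cite{Br07}. For symmetric varieties, Ruzzi \cite{Ru09} described the effective and the big cones and proved the following criterion: a suitably normalized nef divisor is big exactly when $\sum h_\calC$ is orthogonal to no irreducible factor of the restricted root system (\cite{Ru09}, Theorem 4.2). He used it afterwards in the study of Fano symmetric varieties \cite{Ru12}.

The proof in \cite{Ru09}, the only one we have found in the literature, has several stages. It passes to a smooth toroidal model, using the spherical closure of the generic stabilizer. It then compares bigness on this model with bigness on a complete toric subvariety, by means of the effective cone and of the restriction map between Picard groups. Finally it shows, by an induction on reflections, that a polytope studied in \cite{Bi90} has positive volume.

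We prove the criterion without any of these stages (see Theorem \ref{nef}). The idea is as follows. By Kodaira's lemma, a divisor is big precisely when it is $\mQ$-linearly equivalent to a strictly positive combination of all the $B$-stable prime divisors. For a normalized divisor this just means that its coefficients along the $G$-stable prime divisors are positive (see Theorem \ref{big}). For a nef divisor these coefficients are scalar products of antidominant vectors, and the root system tells us when such a product vanishes. The whole proof consists of Lemmas \ref{roots} and \ref{kodaira} and of the proofs of these two theorems, each a few lines long. It uses no result of \cite{Ru09}, only the standard facts stated in \S\ref{notation}.

We recover also the extremal rays of the effective cone (see Theorem \ref{eff}), although they are not needed for the criterion. In the last section we treat $G$-stable divisors on sober spherical varieties (see Proposition \ref{sober}). We do not reprove the statements of \cite{Ru09} on spherical closures, on equivariant morphisms and on the restriction to the toric subvariety.

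Some ingredients come from earlier work. The normalization of divisors is that of \cite{Ru09}, \S3. Comparing the signs of a weight on the colors and on the invariant valuations is Brion's method for the effective cone (\cite{Br07}, Lemmas 2.1.2 and 2.3.1). Lemma \ref{roots} is classical. Lemma \ref{kodaira} is a routine form of Kodaira's lemma; see \cite{IZZ26}, Lemma 2.1 and Corollary 2.4 for the toric case, together with a version in terms of support functions, and \cite{Zh26} for Kodaira's lemma applied to spherical varieties. Our contribution is the observation that these tools suffice.

\section{Notation}\label{notation}

General references for spherical embeddings are \cite{Kn91}, \cite{T06} and \cite{Pe14}. The ground field is algebraically closed of characteristic zero. Vector spaces and cones are taken over $\mQ$.

\subsection{First definitions}

Fix a connected semisimple group $G$, an involution $\theta\neq id$ of $G$, a closed subgroup $H$ with $G^\theta\subset H\subset N_G(G^\theta)$, and a Borel subgroup $B$ with $BH$ open in $G$. Throughout, $X$ is a complete symmetric variety with open orbit $G/H$, that is, a complete normal equivariant embedding of $G/H$.

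There are finitely many $B$-stable prime divisors on $X$. The $G$-stable ones form a set $\calN(X)$; the others are the \textit{colors}, and form a set $D(G/H)$. We use the letter $E$ for the former, $F$ for the latter, and $K$ for either. A $B$-stable $\mQ$-divisor is thus a sum
\[D=\sum_F a_FF+\sum_E b_EE.\]
We write $D\geq0$ if all these coefficients are non-negative, and $D\succ0$ if all of them are strictly positive.

Let $M$ be the $\mQ$-span of the weights of the rational $B$-eigenfunctions on $G/H$. We identify $M$ with its dual by the Killing form $(\,\cdot\,,\cdot\,)$. The order of vanishing of eigenfunctions along $K$ then defines a vector $\rho(K)\in M$. We put $v_E:=\rho(E)$ and
\[\dv(m):=\sum_K (m,\rho(K))\,K\qquad (m\in M).\]
When $m$ is the weight of an eigenfunction, $\dv(m)$ is the divisor of that function.

\subsection{Restricted root system}

The restricted root system $R_{G,\theta}$ spans $M$. The letter $\alpha$ always denotes one of its simple roots. Let $C^+$ be the closed dominant chamber and let $C^-=-C^+$. The dual root system $R^\vee_{G,\theta}$ has a basis $\{\alpha^\vee\}$ with $\alpha^\vee$ a positive multiple of $\alpha$; let $\{\omega_\alpha\}$ be the basis of $M$ dual to it. Corresponding irreducible factors of $R_{G,\theta}$ and $R_{G,\theta}^\vee$ span the same subspace, so we need not distinguish them when we speak of orthogonality.

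\begin{lem}\label{roots}
If $\lambda,v\in C^-$, then $(\lambda,v)\geq0$. The inequality is strict if and only if some irreducible factor is orthogonal neither to $\lambda$ nor to $v$.
\end{lem}

\begin{proof}
After projecting to the factors and changing signs, we have to show that $(\lambda,v)>0$ for non-zero dominant vectors of an irreducible root system. Write $v=v_+-v_-$, where $v_\pm$ are non-negative combinations of disjoint sets of simple roots. Then $0\leq(v,v_-)\leq-(v_-,v_-)$, so $v_-=0$. If some simple root were missing from $v$, then by connectedness some missing $\alpha$ would be adjacent to a root occurring in $v$, and $(v,\alpha)<0$. So all the simple roots occur in $v$ with positive coefficient, and $(\lambda,v)>0$.
\end{proof}

\subsection{Colors, colored cones and divisors}

We shall use the following five facts. Only the first is special to symmetric varieties: (F2)--(F4) hold for all complete spherical varieties, with the valuation cone in place of $C^-$.

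\begin{itemize}
\item[(F1)] The valuation cone is $C^-$; in particular each $v_E$ is a non-zero vector of $C^-$. The map $\rho$ sends $D(G/H)$ onto $\{\alpha^\vee\}$, with one or two colors over each $\alpha^\vee$ (see \cite{V90}, \S2, or \cite{T06}, Theorem 26.2, where the coroots are scaled differently).

\item[(F2)] The maximal colored cones of $X$ correspond to the closed $G$-orbits. The cone $\calC$ of the closed orbit $Y_\calC$ is generated by the $\rho(K)$ with $K\supset Y_\calC$. Each of these cones spans $M$, and their union contains $C^-$ (see \cite{Kn91}, \S\S3, 4 and 6). \textit{From now on $\calC$ always denotes a maximal colored cone.}

\item[(F3)] Every Weil divisor is linearly equivalent to a $B$-stable one, which can be chosen effective if the given divisor is effective. Two $B$-stable $\mQ$-divisors are $\mQ$-linearly equivalent if and only if they differ by some $\dv(m)$ (see \cite{Br93}, \S1.3).

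\item[(F4)] A $B$-stable $\mQ$-divisor $D$ is $\mQ$-Cartier if and only if for each $\calC$ there is $h_\calC\in M$, necessarily unique, such that $D-\dv(h_\calC)$ has coefficient zero along every $K\supset Y_\calC$. The $h_\calC$ are the linear pieces of the function $h$ associated to $D$. If $X$ is projective, such a $D$ is nef if and only if $D-\dv(h_\calC)\geq0$ for every $\calC$ (see \cite{Br89}, \S3, or \cite{Pe14}, \S3.2).

\item[(F5)] (Kodaira's lemma.) Let $A$ be an ample divisor on a normal projective variety. A Cartier $\mQ$-divisor $D$ is big if and only if $D-\varepsilon A$ is $\mQ$-linearly equivalent to an effective $\mQ$-divisor for some rational $\varepsilon>0$ (see \cite{La04}, Corollary 2.2.7).
\end{itemize}

\subsection{Normalized divisors}

Let $F_\alpha$ be the sum of the colors over $\alpha^\vee$. When there are two of them we call them $F_\alpha^+$ and $F_\alpha^-$; let $I$ be the set of such $\alpha$. We say that $D$ is \textit{normalized} if
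\[a_\alpha:=\min\{a_F:\rho(F)=\alpha^\vee\}\]
is zero for every $\alpha$. Equivalently, after exchanging some $F_\alpha^+$ with $F_\alpha^-$, we have $D=D_1+D_2$ where $D_1=\sum b_EE$ is $G$-stable and $D_2$ is a non-negative combination of the $F_\alpha^+$ with $\alpha\in I$. For instance, all $G$-stable divisors are normalized.

Adding $\dv(m)$ to $D$ replaces $a_\alpha$ by $a_\alpha+(m,\alpha^\vee)$. So every class in $Cl(X)_\mQ$ has exactly one normalized representative, namely $D-\dv(\sum a_\alpha\omega_\alpha)$. For the same reason:
\begin{equation}\label{dom}
\text{if $D$ is normalized and $D+\dv(m)\geq0$, then $m\in C^+$.}
\end{equation}
In this situation $(m,v)\leq0$ for all $v\in C^-$, by Lemma \ref{roots}.

\section{The effective cone}

This section is not used in the following ones. Let $\calE\subset Cl(X)_\mQ$ be the cone generated by the effective Weil divisors. Then $Eff(X)=\calE\cap Pic(X)_\mQ$, and $Eff(X)=\calE$ when $X$ is $\mQ$-factorial. The next statement contains Theorem 3.1 of \cite{Ru09} and the description of $Eff(X)$ in its Corollary 3.1.

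\begin{thm}\label{eff}
Let $X$ be a complete symmetric variety. Then:
\begin{enumerate}
\item The class of a normalized $\mQ$-divisor lies in $\calE$ if and only if $b_E\geq0$ for every $E$.
\item The cone $\calE$ is polyhedral and contains no line. Its extremal rays correspond bijectively to the following divisors, whose classes generate them: the colors $F_\alpha^\pm$ with $\alpha\in I$, and those $E$ for which $[E]$ is proportional to no $[F_\alpha]$ with $\alpha\in I$.
\end{enumerate}
\end{thm}

For the second point we compute the effective $B$-stable divisors in the class of each generator.

\begin{proof}
If $D$ is normalized and $D+\dv(m)\geq0$, then $b_E\geq-(m,v_E)\geq0$ by \eqref{dom}. Together with (F3) this gives (1), the converse being clear.

By (F3), the $[K]$ generate $\calE$. As $X$ is complete, $\dv(m)\geq0$ implies $\dv(m)=0$; so the $[K]$ are non-zero and $\calE$ contains no line. The class $[K]$ generates an extremal ray exactly when each component of each effective divisor $K+\dv(m)$ has class proportional to $[K]$. Put $c_{\alpha E}:=-(\omega_\alpha,v_E)\geq0$, so that
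\begin{equation}\label{rel}
\dv(\omega_\alpha)=F_\alpha-\sum_E c_{\alpha E}E.
\end{equation}

Let $K=F_\alpha^\pm$ with $\alpha\in I$, and suppose $K+\dv(m)\geq0$. Then $m\in C^+$ by \eqref{dom}, and $(m,v_E)\geq0$ for all $E$. Thus $\dv(m)\geq0$, hence $\dv(m)=0$. So $[K]$ generates an extremal ray, and this ray contains the class of no other $B$-stable prime divisor.

Let $K=E$, and suppose $E+\dv(m)\geq0$. By \eqref{dom}, $m=\sum t_\alpha\omega_\alpha$ with $t_\alpha\geq0$. The coefficient along any $E'\neq E$ is $-\sum t_\alpha c_{\alpha E'}$, so $c_{\alpha E'}=0$ whenever $t_\alpha>0$. Therefore the only possible components of $E+\dv(m)$ are $E$ and the components of those $F_\alpha$ with $[F_\alpha]=c_{\alpha E}[E]$. If no such $\alpha$ belongs to $I$, then $[E]$ generates an extremal ray. If one does, then $[E]$ is a positive multiple of $[F_\alpha^+]+[F_\alpha^-]$ and does not generate an extremal ray. Distinct $E$ give distinct rays, by the uniqueness of normalized representatives.

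The remaining generators are the $[F_\alpha]$ with $\alpha\notin I$. By \eqref{rel} they are non-negative combinations of the $[E]$, so they give no further extremal ray.
\end{proof}

\section{Bigness of $\mQ$-divisors}

We first decide when an arbitrary Cartier $\mQ$-divisor is big, and then specialize to nef divisors.

\subsection{The big cone}

\begin{lem}\label{kodaira}
A $B$-stable Cartier $\mQ$-divisor $D$ on a projective spherical variety is big if and only if $D+\dv(m)\succ0$ for some $m\in M$.
\end{lem}

\begin{proof}
Take a hypersurface section containing all the $K$, and write it as $\sum K+A'$ with $A'$ an effective Weil divisor. Applying (F3) to $A'$, we obtain an ample $B$-stable divisor $A\succ0$. By (F5) and (F3), $D$ is big if and only if $D+\dv(m)-\varepsilon A\geq0$ for some $m\in M$ and some $\varepsilon>0$. There are finitely many $K$, so such an $\varepsilon$ exists if and only if $D+\dv(m)\succ0$.
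\end{proof}

\begin{thm}\label{big}
Let $X$ be a projective symmetric variety. A normalized Cartier $\mQ$-divisor $D$ is big if and only if $b_E>0$ for every $E$. Thus $Big(X)$ is the intersection of $Pic(X)_\mQ$ with the union of the cones
\[\bigoplus_{E\in\calN(X)}\mQ^{>0}[E]\ \oplus\ \bigoplus_{\alpha\in I}\mQ^{\geq0}[F_\alpha^{\epsilon_\alpha}],\qquad (\epsilon_\alpha)\in\{+,-\}^I.\]
\end{thm}

For $\mQ$-factorial $X$ this is Theorem 4.1 of \cite{Ru09}.

\begin{proof}
We apply Lemma \ref{kodaira}. If $D+\dv(m)\succ0$, then $b_E>-(m,v_E)\geq0$ by \eqref{dom}. Conversely, assume all the $b_E$ positive. The weight $\omega=\sum\omega_\alpha$ is positive on every $\rho(F)$, and $a_F\geq0$; hence $D+\dv(\varepsilon\omega)\succ0$ for small $\varepsilon>0$. The last assertion follows because every class has a unique normalized representative.
\end{proof}

\subsection{Bigness of nef divisors}

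We come to the main theorem. The condition $(*)$ of \cite{Ru09} asks that $D=D_1+D_2$ be normalized and that $D_1$ be effective and nef; the weights used there are those of $D_1$. So the following statement contains Theorem 4.2 of \cite{Ru09}. It shows moreover that the requirements on $D_1$ are automatic, and that $D$ and $D_1$ always have the same piecewise linear function.

\begin{thm}\label{nef}
Let $X$ be a projective symmetric variety and let $D=D_1+D_2$ be a normalized, nef, Cartier $\mQ$-divisor, with weights $h_\calC$. Put $\lambda:=\sum_\calC h_\calC$. Then:
\begin{enumerate}
\item $D$ is big if and only if $(\lambda,R^\vee)\neq0$ for every irreducible factor $R^\vee$ of $R_{G,\theta}^\vee$.
\item $D_1$ is an effective, nef, Cartier $\mQ$-divisor with the same weights $h_\calC$.
\end{enumerate}
\end{thm}

In one direction we pair $\lambda$ with the $v_E$, and in the other with an arbitrary vector of $C^-$.

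\begin{proof}
Since $D$ is nef, $D-\dv(h_\calC)\geq0$ for every $\calC$. By \eqref{dom}, this gives
\begin{equation}\label{anti}
h_\calC\in C^-\qquad\text{and}\qquad b_E\geq(h_\calC,v_E)\geq0\quad\text{for all $\calC$ and $E$.}
\end{equation}

(1) Suppose that $\lambda\in C^-$ is orthogonal to no irreducible factor. Each $v_E$ is a non-zero vector of $C^-$, so $(\lambda,v_E)>0$ by Lemma \ref{roots}. Hence $(h_\calC,v_E)>0$ for some $\calC$, and $b_E>0$ by \eqref{anti}. By Theorem \ref{big}, $D$ is big.

Conversely, suppose that $D$ is big and choose $m$ with $D+\dv(m)\succ0$. Let $v$ be a non-zero vector of $C^-$; by (F2) it lies in a maximal colored cone $\calC_0$. For $K\supset Y_{\calC_0}$, the number $(h_{\calC_0}+m,\rho(K))$ is the coefficient of $K$ in $D+\dv(m)$, so it is positive. These $\rho(K)$ generate $\calC_0$, whence $(h_{\calC_0}+m,v)>0$. Since all the $h_\calC$ lie in $C^-$ and $m\in C^+$, Lemma \ref{roots} gives
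\[(\lambda,v)\ \geq\ (h_{\calC_0},v)\ >\ -(m,v)\ \geq\ 0.\]
Taking $v$ in the span of a given irreducible factor, we see that $\lambda$ is not orthogonal to it.

(2) A color $F\supset Y_\calC$ satisfies $0\leq a_F=(h_\calC,\rho(F))\leq0$. So no component of $D_2$ contains a closed orbit, and by (F4) $D_1$ is $\mQ$-Cartier with the same weights as $D$. By \eqref{anti}, both $D_1$ and the $D_1-\dv(h_\calC)$ are effective. Thus $D_1$ is also nef.
\end{proof}

\begin{rem}
Theorem \ref{nef} decides the bigness of every nef class. If $D$ is any $B$-stable nef Cartier $\mQ$-divisor, its normalized representative has weights $h_\calC-\sum a_\alpha\omega_\alpha$.
\end{rem}

\section{Final remarks}

In \cite{Ru09}, \S5 the author expresses the hope that the criterion extends to sober spherical varieties, those for which $N_G(H)/H$ is finite. For $G$-stable divisors our argument gives such an extension.

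Let $G$ be connected reductive and let $G/H$ be spherical and sober. Use a Weyl-invariant scalar product to identify $M$ with its dual. By \cite{Br90} (see also \cite{Br07}, \S2.1), the spherical roots are a basis of a root system spanning $M$, its negative chamber $C^-$ is the valuation cone, and each spherical root is a non-negative combination of simple roots of $G$. By \cite{Kn91}, Theorem 6.7, $G/H$ is affine if and only if some $\omega\in M$ is non-positive on $C^-$ and positive on every $\rho(F)$.

\begin{prop}\label{sober}
Let $X$ be a projective embedding of a sober spherical space $G/H$, and let $D$ be a $G$-stable, nef, Cartier $\mQ$-divisor. Then $D$ is big if and only if $G/H$ is affine and $\sum h_\calC$ is orthogonal to no irreducible factor of the spherical root system.
\end{prop}

\begin{proof}
First we check the conclusion of \eqref{dom}, as in \cite{Br07}, Lemma 2.1.2. If $D+\dv(m)\geq0$, then $(m,\rho(F))\geq0$ for all the colors, because $D$ is $G$-stable. So a positive multiple of $m$ is the weight of a regular eigenfunction on $G/H$. Hence $m$ is dominant for $G$, and therefore $m\in C^+$.

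If $D$ is big, the weight $m$ of Lemma \ref{kodaira} is positive on every $\rho(F)$. It lies in $C^+$, so it is non-positive on $C^-$ by Lemma \ref{roots}. Thus $G/H$ is affine.

We may now assume $G/H$ affine, so that some $\omega$ is positive on every $\rho(F)$. The description of the colors in (F1) entered the proofs of the bigness criteria in Theorems \ref{big} and \ref{nef} only through \eqref{dom} and the existence of such an $\omega$. Those proofs therefore apply to $D$ unchanged.
\end{proof}

The affineness condition cannot be omitted. A flag variety of positive dimension is sober and has no spherical roots, while the zero divisor on it is $G$-stable, nef and not big.

\end{document}
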